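\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newtheorem*{question1}{Question A}
\newtheorem*{question2}{Question B}
\newtheorem*{main1}{Main Result A}
\newtheorem*{main2}{Main Result B}
\newtheorem*{open}{Open Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Numerical ranges of composition operators]{Numerical ranges of composition operators induced by automorphisms and inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Bourdon and Shapiro on the numerical range of a composition operator induced on the Hardy space by a disk automorphism. For elliptic automorphisms of every finite order we compute the numerical range exactly, and it is never a disk. For every automorphism other than a rotation the numerical range is open. We also prove that its closure is a disk for every inner symbol of infinite order.
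\end{abstract}

\maketitle

\section{Introduction}

The numerical range of a bounded operator $A$ on a complex Hilbert space is the set
$$W(A)=\{\langle Af,f\rangle:\|f\|=1\}.$$
This set is convex, and its closure contains the spectrum of $A$. A general reference is \cite{GR}.

The operators studied here are the composition operators $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$ of the unit disk $D$, where $\varphi$ is an analytic self-map of $D$. A few of their numerical ranges are easy to find. If $\varphi(z)=\omega z$ is a rotation, then $C_\varphi$ is diagonal and $W(C_\varphi)$ is the convex hull of $\{\omega^k:k\geqslant0\}$. If $\varphi$ is any other inner function fixing $0$, then $W(C_\varphi)=D\cup\{1\}$, see \cite{M1}.

Numerical ranges are not preserved by similarity, so these examples do not tell us what happens when the fixed point is moved. Bourdon and Shapiro took up the case of automorphisms in \cite{BS}, where they proved the following.

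\begin{proposition}\label{BSprop}
Let $\varphi$ be an automorphism of $D$ which is not a rotation. If $\varphi$ is hyperbolic, parabolic, or elliptic of infinite order, then the closure of $W(C_\varphi)$ is a disk centered at $0$. If $\varphi$ is elliptic of order $2$, then this closure is bounded by an ellipse with foci $\pm1$.
\end{proposition}

They left the other finite orders open, expecting that no disk occurs there.

\begin{question1}
What is $W(C_\varphi)$ when $\varphi$ is an elliptic automorphism of finite order $p\geqslant3$? Is it true that it is never a disk?
\end{question1}

Abdollahi \cite{Ab} computed the axes of the ellipse for $p=2$. Patton \cite{Pa} represented the finite order operators as block Toeplitz operators and excluded disks for $p=3$. Heydari and Abdollahi \cite{HA} excluded disks for a large class of finite order symbols. The work closest to ours is that of Gao, Liang, Wang and Zhou \cite{GLWZ}, who determined $W(C_\varphi)$ for $p=2$ and $p=3$: it is open, and its boundary lies on an algebraic curve of class $p$. To our knowledge it has not been determined for any order $p\geqslant4$.

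Our first result treats all orders at once. It is proved in Theorem \ref{finite} and Corollary \ref{nodisk}.

\begin{main1}
Let $\varphi$ be an elliptic automorphism of finite order $p\geqslant2$ with fixed point $a\in D\setminus\{0\}$. Put
$$\omega=\varphi'(a),\qquad s=|a|^p,\qquad \rho_j=(1-|a|^2\omega^j)(1-\omega^{-j}),$$
and define polynomials $E=E_p$ and $Q=Q_{p-1}$ in $y$ by
\begin{align*}
E_0&=2,& E_1&=y,& E_j&=yE_{j-1}-\omega E_{j-2},\\
Q_0&=0,& Q_1&=\rho_1^2,& Q_j&=\rho_jyQ_{j-1}-\rho_j^2Q_{j-2}.
\end{align*}
Let $y(\theta)$ be the largest real solution of
\begin{equation}\label{maineq}
\Re E(y)-\frac{(1+s^2)\Re Q(y)+2s|Q(y)|}{(1-s^2)^2}=2\cos p\theta .
\end{equation}
Then
$$W(C_\varphi)=\{w\in\mathbb{C}:2\Re(e^{-i\theta}w)<y(\theta)\text{ for all }\theta\in\mathbb{R}\}.$$
This set is open and is not a disk.
\end{main1}

The pattern of the orders $2$ and $3$ does not continue. Corollary \ref{class} shows that the boundary has class $8$ when $p=4$, and class $2p$ for all but finitely many $|a|$ when $p\geqslant5$.

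For symbols of infinite order, Proposition \ref{BSprop} does not say which boundary points belong to the numerical range. Bourdon and Shapiro found the disk to be open for hyperbolic automorphisms with antipodal fixed points, and left the general case undecided. Matache \cite{M2} later extended circularity to inner functions of hyperbolic type and of parabolic automorphic type. This leaves out the inner functions with an attracting fixed point in $D\setminus\{0\}$, and those of parabolic non-automorphic type.

\begin{question2}
Is $W(C_\varphi)$ open when $\varphi$ is an automorphism of infinite order and not a rotation? For which inner functions is its closure a disk?
\end{question2}

The answer is contained in Theorems \ref{disk} and \ref{openthm}.

\begin{main2}
Let $\varphi$ be a nonconstant inner function, no iterate of which is the identity. Then the closure of $W(C_\varphi)$ is a disk centered at $0$. If in addition $\varphi(0)\ne0$, and $\varphi$ is an automorphism or has a fixed point in $D$, then $W(C_\varphi)$ is an open disk.
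\end{main2}

We do not have a closed formula for the radius of this disk. For automorphisms, Proposition \ref{radius} gives it as a limit with an explicit error bound.

Our approach to Question A comes from the work of Gao and Zhou \cite{GZ} on complex symmetry. They decide that property by computing inner products between eigenvectors. The computation is possible because $C_\varphi^*$ has a sequence of eigenvectors, going back to Bourdon and Waleed Noor \cite{BN}, in which only neighbours fail to be orthogonal. The same inner products govern the numerical range. We continue the sequence to negative indices, which turns the problem into one about a periodic tridiagonal matrix. The subsequent reduction to $p\times p$ matrices is standard Floquet theory, and parallels the block Toeplitz methods of \cite{Pa} and \cite{BeS}. The way we evaluate the determinant is modelled on Chambers' relation for Harper's equation \cite{Ch}.

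\section{Preliminary}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$, and regard $H^2$ as a subspace of $L^2=L^2(m)$. For $w\in D$ put
$$K_w(z)=\frac1{1-\overline wz},\qquad P_w=(1-|w|^2)|K_w|^2,$$
so that $P_w$ is the Poisson kernel on $\T$. We write $\varphi_n$ for the $n$-th iterate of $\varphi$, with $\varphi_0(z)=z$. The order of $\varphi$ is the least $n\geqslant1$ with $\varphi_n=\varphi_0$, and is infinite if there is no such $n$.

From now on $\varphi$ is a nonconstant inner function. Then
\begin{equation}\label{lowner}
\int (g\circ\varphi)P_w\,dm=\int gP_{\varphi(w)}\,dm
\end{equation}
for $w\in D$ and $g\in L^1(m)$, as one checks on the powers of $z$ and $\overline z$; see \cite{No}. Hence
$$Tf=f\circ\varphi$$
defines a bounded operator on $L^2$ whose restriction to $H^2$ is $C_\varphi$, and $T^*1=P_{\varphi(0)}$. If $\varphi$ is an automorphism, then $Vf=|\varphi'|^{1/2}f\circ\varphi$ is unitary on $L^2$, and
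\begin{equation}\label{polar}
Tf=|\varphi'|^{-1/2}Vf,\qquad (T^*f)\circ\varphi=\frac f{|\varphi'|}=\frac{\varphi}{z\varphi'}f\quad\text{on }\T .
\end{equation}

The closure of $W(C_\varphi)$ is determined by its support function
$$h(\theta)=\sup\{\Re(e^{-i\theta}w):w\in W(C_\varphi)\}.$$
For real $y$ and $\theta$ let
$$H_{y,\theta}=yI-e^{-i\theta}T-e^{i\theta}T^*.$$
We shall see in Claim \ref{c1} and Theorem \ref{disk} that
\begin{equation}\label{same}
\overline{W(C_\varphi)}=\overline{W(T)}.
\end{equation}
Once this is known, $H_{y,\theta}\geqslant0$ if and only if $y\geqslant2h(\theta)$. The next lemma is our means of passing from $L^2$ to $H^2$.

\begin{lemma}\label{dist}
If $u$ is a nonconstant inner function and $f\in L^2$, then the distance from $u^nf$ to $H^2$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Since $|u|=1$ on $\T$, it suffices to consider $f=z^{-k}$ with $k\geqslant1$. The distance is then the Euclidean norm of the first $k$ Taylor coefficients of $u^n$. These tend to $0$, because $u^n\to0$ uniformly on compact subsets of $D$.
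\end{proof}

\begin{lemma}\label{extremal}
Suppose \eqref{same} holds and $W(C_\varphi)$ is not open. Then there are a unit vector $f\in H^2$ and a real $\theta$ such that $H_{y,\theta}f=0$ with $y=2h(\theta)$. If $\varphi$ is an automorphism, then also
\begin{equation}\label{feq}
e^{-i\theta}f\circ\varphi_2-yf\circ\varphi+e^{i\theta}\frac{\varphi}{z\varphi'}f=0\quad\text{in }D\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Some point of the convex set $W(C_\varphi)$ lies on a supporting line. So $\langle H_{y,\theta}f,f\rangle=0$ for a unit vector $f\in H^2$, some $\theta$, and $y=2h(\theta)$. Since $H_{y,\theta}\geqslant0$ on $L^2$, we get $H_{y,\theta}f=0$.

For an automorphism, compose this equation with $\varphi$ and use \eqref{polar}. This gives \eqref{feq} almost everywhere on $\T$. After multiplication by $z\varphi'$ it is an identity between $H^2$ functions, so it holds in the disk.
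\end{proof}

\begin{corollary}\label{ellopen}
Let $\varphi$ be an elliptic automorphism with fixed point $a\ne0$. If \eqref{same} holds and $h(\theta)>0$ for all $\theta$, then $W(C_\varphi)$ is open.
\end{corollary}

\begin{proof}
Otherwise take $f,\theta,y$ from Lemma \ref{extremal}. Let $k\geqslant0$ be the order of vanishing of $f$ at $a$, and let $\omega=\varphi'(a)\ne1$. The coefficient of $(z-a)^k$ in \eqref{feq} gives
$$y=e^{-i\theta}\omega^k+e^{i\theta}\omega^{-k-1}.$$
Hence $\overline y=\omega y$, which is impossible for $y>0$.
\end{proof}

Finally we record the eigenvectors. For $k\geqslant1$ they are the ones used in \cite{GZ}, and the functions $e_k$ with $k\geqslant0$ form, up to normalization, Guyker's basis of $H^2$ \cite{Gu}.

\begin{lemma}\label{eigen}
Let $\varphi$ be an elliptic automorphism with fixed point $r\in(0,1)$, and let $\omega=\varphi'(r)$. For $k\in\mathbb{Z}$ put
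$$\psi(z)=\frac{r-z}{1-rz},\qquad e_k=K_r\psi^k,\qquad v_k=e_k-re_{k-1}.$$
Then the $v_k$ span a dense subspace of $L^2$, $T^*v_k=\omega^{-k}v_k$, and
$$(1-r^2)\langle v_j,v_k\rangle=\begin{cases}1+r^2,&j=k,\\-r,&|j-k|=1,\\0,&|j-k|\geqslant2.\end{cases}$$
\end{lemma}

\begin{proof}
The unitary operator $f\mapsto\sqrt{1-r^2}\,K_r\cdot(f\circ\psi)$ on $L^2$ sends $z^k$ to $\sqrt{1-r^2}\,e_k$. This gives the inner products. It also gives density, since $e_k=\sum_{j\geqslant0}r^jv_{k-j}$.

On $\T$ we have $1-r\overline\psi=(1-r^2)\overline{K_r}$, so $v_k=P_r\psi^k$. Since $\psi\circ\varphi=\omega\psi$, formula \eqref{lowner} shows that
$$\langle Tg,v_k\rangle=\omega^k\int\big((g\psi^{-k})\circ\varphi\big)P_r\,dm=\omega^k\langle g,v_k\rangle$$
for every $g\in L^2$.
\end{proof}

\section{Automorphisms of finite order}

In this section $\varphi$ is an elliptic automorphism of finite order $p\geqslant2$ with fixed point $a\ne0$, and $\omega,s,\rho_j,E,Q$ are as in Main Result A. Thus $\omega$ is a primitive $p$-th root of unity. Conjugating $\varphi$ by a rotation changes neither $W(C_\varphi)$ nor $\omega$, so we assume $a=r\in(0,1)$. We denote the left side of \eqref{maineq} by $F(y)$. The proof of the theorem is divided into four claims.

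\begin{claim}\label{c1}
Equality \eqref{same} holds.
\end{claim}

\begin{proof}
Clearly $W(C_\varphi)\subset W(T)$. The inner function $u=\psi^p$ satisfies $u\circ\varphi=u$. So for a unit vector $f\in L^2$ we have $\|u^nf\|=1$ and $\langle T(u^nf),u^nf\rangle=\langle Tf,f\rangle$ for all $n$. By Lemma \ref{dist}, this number lies in $\overline{W(C_\varphi)}$.
\end{proof}

Fix real numbers $y$ and $\theta$, and let $\mu_k=e^{i\theta}\omega^{-k}$. Index the coordinates of $\mathbb{C}^p$ modulo $p$, and define unitary matrices $S$ and $M$ by $(Sx)_k=x_{k-1}$ and $(Mx)_k=\mu_kx_k$. For $\zeta\in\mathbb{C}\setminus\{0\}$ let
\begin{align*}
G(\zeta)&=(1+r^2)I-r\zeta S-r\zeta^{-1}S^{-1},\\
J(\zeta)&=yG(\zeta)-G(\zeta)M-M^*G(\zeta).
\end{align*}
For $\zeta\in\T$ both matrices are Hermitian, and $G(\zeta)\geqslant(1-r)^2I$. With $\Omega=\mathrm{diag}(\omega^k)$ we have $\Omega S\Omega^{-1}=\omega S$, so
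\begin{equation}\label{cov}
J(\omega\zeta)=\Omega J(\zeta)\Omega^{-1}.
\end{equation}

\begin{claim}\label{c2}
The number $2h(\theta)$ is the largest real $y$ such that $\min_{\zeta\in\T}\det J(\zeta)=0$.
\end{claim}

\begin{proof}
By Lemma \ref{eigen},
$$\langle H_{y,\theta}v_j,v_k\rangle=(y-\mu_j-\overline{\mu_k})\langle v_j,v_k\rangle.$$
To a finite sum $f=\sum x_kv_k$ associate the $\mathbb{C}^p$-valued function $X$ with coordinates
$$X_j(\zeta)=\sum_{k\equiv j\ (\mathrm{mod}\ p)}x_k\zeta^k.$$
Replacing $(x_k)$ by $(x_{k-1})$ replaces $X$ by $\zeta SX$, and replacing $(x_k)$ by $(\mu_kx_k)$ replaces $X$ by $MX$. So Lemma \ref{eigen} and Parseval's identity give
$$(1-r^2)\langle H_{y,\theta}f,f\rangle=\int\langle J(\zeta)X(\zeta),X(\zeta)\rangle\,dm(\zeta).$$
Since $X(\omega\zeta)=\Omega X(\zeta)$, the integrand is invariant under $\zeta\mapsto\omega\zeta$ by \eqref{cov}. On an arc of length $2\pi/p$, the functions $X$ are dense among the square integrable $\mathbb{C}^p$-valued functions. Therefore $H_{y,\theta}\geqslant0$ if and only if $J(\zeta)\geqslant0$ for all $\zeta\in\T$.

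By Claim \ref{c1}, it follows that $2h(\theta)$ is the maximum over $\T$ of the largest eigenvalue of $G^{-1/2}(GM+M^*G)G^{-1/2}$. For $y>2h(\theta)$, every $J(\zeta)$ with $\zeta\in\T$ is thus positive definite. For $y=2h(\theta)$ they are all positive semidefinite, and at least one is singular.
\end{proof}

\begin{claim}\label{c3}
Let $A=E(y)-2\cos p\theta$. There is a real number $B$, depending on $y$ and $\theta$, such that for all $\zeta\ne0$
$$\det J(\zeta)=B-sA\zeta^p-s\overline A\zeta^{-p}.$$
\end{claim}

\begin{proof}
The determinant is a Laurent polynomial in $\zeta$ with exponents between $-p$ and $p$. By \eqref{cov} only the exponents $0$ and $\pm p$ occur. The determinant is real on $\T$, so it remains to compute the coefficient of $\zeta^p$. Since $\det S=(-1)^{p-1}$ and $\overline{\mu_{k+1}}=\omega/\mu_k$, this coefficient is
$$\det\big(-r(yS-SM-M^*S)\big)=-s\prod_{k=0}^{p-1}\Big(y-\mu_k-\frac\omega{\mu_k}\Big).$$
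Choose $t\in\mathbb{C}$ with $y=t+\omega/t$. The recurrence gives $E_j(y)=t^j+(\omega/t)^j$, so $E(y)=t^p+t^{-p}$. The product above equals
$$\prod_{k=0}^{p-1}(t-\mu_k)\Big(1-\frac{\omega}{t\mu_k}\Big)=(t^p-e^{ip\theta})(1-t^{-p}e^{-ip\theta})=A.\qedhere$$
\end{proof}

To find $B$ we leave the unit circle and evaluate at a point where $G$ is singular.

\begin{claim}\label{c4}
We have $\det J(r)=-Q(y)$. Consequently
\begin{equation}\label{B}
B=(1+s^2)\Re A-\Re Q(y),\qquad \Im Q(y)=-(1-s^2)\Im E(y).
\end{equation}
\end{claim}

\begin{proof}
The vectors $\varepsilon_j=(\omega^{-jk})_k$, $0\leqslant j\leqslant p-1$, form a basis of $\mathbb{C}^p$. With indices modulo $p$ we have $S\varepsilon_j=\omega^j\varepsilon_j$ and $M\varepsilon_j=e^{i\theta}\varepsilon_{j+1}$. Hence $G(r)\varepsilon_j=\rho_j\varepsilon_j$, and
$$J(r)\varepsilon_j=y\rho_j\varepsilon_j-e^{i\theta}\rho_{j+1}\varepsilon_{j+1}-e^{-i\theta}\rho_j\varepsilon_{j-1}.$$
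Since $\rho_0=\rho_p=0$, the matrix of $J(r)$ in this basis is tridiagonal. Its principal minors $\Delta_j$ on the indices $0,\dots,j$ satisfy
$$\Delta_0=0,\qquad\Delta_1=-\rho_1^2,\qquad\Delta_j=y\rho_j\Delta_{j-1}-\rho_j^2\Delta_{j-2}.$$
So $\det J(r)=\Delta_{p-1}=-Q(y)$. Now Claim \ref{c3} with $\zeta=r$ gives $B=s^2A+\overline A-Q(y)$. The real and imaginary parts of this equation are \eqref{B}.
\end{proof}

\begin{theorem}\label{finite}
For each $\theta$, the number $2h(\theta)$ is the largest real solution of $F(y)=2\cos p\theta$. The set $W(C_\varphi)$ is open, so it consists of the points $w$ with $\Re(e^{-i\theta}w)<h(\theta)$ for all $\theta$.
\end{theorem}

\begin{proof}
Write $Z=\Re A=\Re E-2\cos p\theta$. By Claims \ref{c3} and \ref{c4},
\begin{equation}\label{min}
\min_{\zeta\in\T}\det J(\zeta)=(1+s^2)Z-\Re Q-2s\sqrt{Z^2+(\Im E)^2}.
\end{equation}
Since $1+s^2>2s$, the right side is strictly increasing as a function of a real variable $Z$. Put
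$$Z_0=\frac{(1+s^2)\Re Q+2s|Q|}{(1-s^2)^2},\qquad Z_1=\frac{2s\Re Q+(1+s^2)|Q|}{(1-s^2)^2}\geqslant0.$$
Then $(1+s^2)Z_0-\Re Q=2sZ_1$, and by \eqref{B}
$$Z_1^2-Z_0^2=\frac{(\Im Q)^2}{(1-s^2)^2}=(\Im E)^2.$$
So \eqref{min} vanishes exactly when $Z=Z_0$, that is, when $F(y)=2\cos p\theta$. The first assertion now follows from Claim \ref{c2}.

By Corollary \ref{ellopen}, openness will follow if $h>0$. The numbers $\omega^k$ are eigenvalues of $C_\varphi$, with eigenvectors $\psi^k$, $k\geqslant0$. If $p\geqslant3$, then $0$ is interior to their convex hull, so $h>0$. If $p=2$, then $E=y^2+2$ and $Q=4(1+r^2)^2$, and the first assertion gives
\begin{equation}\label{two}
h(\theta)=\bigg(\Big(\frac{1+r^2}{1-r^2}\Big)^2-\sin^2\theta\bigg)^{1/2}>0.
\end{equation}
This completes the proof.
\end{proof}

\begin{corollary}\label{nodisk}
The function $h$ is even, has period $2\pi/p$, and is strictly decreasing on $[0,\pi/p]$. In particular, $W(C_\varphi)$ is not a disk.
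\end{corollary}

\begin{proof}
The polynomial $E$ is monic of degree $p$ and $Q$ has degree $p-2$. So $F$ is continuous and $F(y)\to+\infty$ as $y\to+\infty$. By the intermediate value theorem, the largest solution of $F(y)=c$ increases strictly with $c\in[-2,2]$. Thus $h(\theta)$ is a strictly increasing function of $\cos p\theta$.

It follows that $W(C_\varphi)$ is invariant under multiplication by $\omega$. If it were a disk, its center would be $0$ and $h$ would be constant.
\end{proof}

\begin{remark}\label{small}
Formula \eqref{two} describes the known ellipse. For $p=3$ we have $\Re E=y^3+\frac32y$ and $Q=\rho_1^2\rho_2y$. Since $y(\theta)>0$, equation \eqref{maineq} takes the form $y^3-Ly=2\cos3\theta$ with a constant $L$, and we recover a curve of class $3$ as in \cite{GLWZ}. For $p=4$ and $\omega=\pm i$ we get $\Re E=y^4-2$ and
$$Q=4(1+r^4)\Big((1+r^2)\big(1+r^2\pm i(1-r^2)\big)y^2-1-r^4\Big).$$
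\end{remark}

By the class of $\partial W(C_\varphi)$ we mean the least degree of a nonzero homogeneous polynomial $\Psi$ such that $\Psi(\cos\theta,\sin\theta,h(\theta))=0$ for all $\theta$.

\begin{corollary}\label{class}
If $p=4$, then $\partial W(C_\varphi)$ has class $8$. If $p\geqslant5$, then it has class $2p$ for all but finitely many $r\in(0,1)$.
\end{corollary}

\begin{proof}
Isolate $|Q|$ in \eqref{maineq} and square. The polynomials $E$ and $Q$ have the parity of $p$, and $\cos p\theta$ is a form of degree $p$ in $\cos\theta$ and $\sin\theta$. So after inserting powers of $\cos^2\theta+\sin^2\theta$ we obtain a nontrivial homogeneous equation of degree $2p$. The class is therefore at most $2p$.

Let $\overline Q$ be the polynomial whose coefficients are conjugate to those of $Q$. We show that the class is at least $2p$ whenever $Q\overline Q$ is not the square of a polynomial. Choose an open interval $I\subset(2h(\pi/p),2h(0))$ on which $Q\ne0$. Then $|Q|$, as an analytic function on $I$, generates a quadratic extension $\mathbb{K}$ of $\mathbb{C}(y)$, and $F\in\mathbb{K}\setminus\mathbb{C}(y)$. If $\Psi$ is as above and has degree $n$, then
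$$\Lambda(y,w)=w^n\Psi\Big(\frac{w+w^{-1}}2,\frac{w-w^{-1}}{2i},\frac y2\Big)$$
is a nonzero polynomial of degree at most $2n$ in $w$. By Theorem \ref{finite} and Corollary \ref{nodisk}, for each $y\in I$ it vanishes at the $2p$ distinct roots of $w^{2p}-F(y)w^p+1$. Hence $w^{2p}-Fw^p+1$ divides $\Lambda$ in $\mathbb{K}[w]$, and so does its Galois conjugate. These two divisors are coprime, since they have constant term $1$ and differ by a nonzero multiple of $w^p$. Thus $2n\geqslant4p$.

For $p=4$, Remark \ref{small} shows that $Q\overline Q$ has four simple zeros, so it is not a square.

Now let $p\geqslant5$, and let $q$ be the monic multiple of $Q$. Then $q=q_{p-1}$, where
$$q_1=1,\qquad q_2=y,\qquad q_j=yq_{j-1}-\frac{\rho_j}{\rho_{j-1}}q_{j-2}.$$
The coefficients of $q\overline q$ are rational functions of $r$, and the squares form an algebraic subset of the monic polynomials of a given degree. So it suffices to find one $r\in(0,1)$ for which $q\overline q$ is not a square.

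The coefficient of $y^{p-4}$ in $q$ is $-\sum_{j=3}^{p-1}\rho_j/\rho_{j-1}$. As a rational function of $r^2$ it has a pole at $\omega^{-2}$, so it is not constant. On the other hand, if $q$ has real coefficients, then by \eqref{B} it is the monic multiple of $\Im E$, a nonzero polynomial which does not depend on $r$. Hence $q$ is real for only finitely many $r$.

At $r=1$ the ratios $\rho_j/\rho_{j-1}$ are positive, so $q$ is the characteristic polynomial of a Jacobi matrix and has simple real zeros. Choose disjoint disks centered at these zeros. For $r<1$ close to $1$, each disk contains exactly one zero of $q$, and some zero $y_0$ is not real. Then $\overline{y_0}$ lies in the same disk and is not a zero of $q$. So $y_0$ is a simple zero of $q\overline q$, which is therefore not a square.
\end{proof}

\section{Symbols of infinite order}

We turn to Main Result B. Throughout this section $\varphi$ is a nonconstant inner function of infinite order, and
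$$R=\sup\{|w|:w\in W(T)\}.$$

\subsection{The closure of the numerical range}

A familiar way to obtain circular symmetry is to multiply by eigenfunctions of $C_\varphi$, as in \cite{BS}. A general inner symbol has no suitable eigenfunctions, and we use sums of high powers of its iterates in their place.

\begin{theorem}\label{disk}
We have $\overline{W(C_\varphi)}=\overline{W(T)}=\{w:|w|\leqslant R\}$.
\end{theorem}

\begin{proof}
If $\varphi_j=\varphi_k$ with $j>k$, then $\varphi_{j-k}$ is the identity on the open set $\varphi_k(D)$, hence on $D$. So the iterates are distinct, and $\varphi_j\overline{\varphi_k}\ne1$ almost everywhere on $\T$ when $j\ne k$. Therefore
\begin{equation}\label{mean}
\lim_{L\to\infty}\frac1L\sum_{n=1}^L(\varphi_j\overline{\varphi_k})^n=0\quad\text{almost everywhere, for } j\ne k.
\end{equation}

Fix a unit vector $f\in L^2$, a number $\lambda\in\T$ and an integer $N\geqslant2$. Put
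$$g_n=f\sum_{k=1}^N\lambda^{-k}(\varphi_k)^n,\qquad\text{so that}\qquad Tg_n=(Tf)\sum_{k=1}^N\lambda^{-k}(\varphi_{k+1})^n.$$
By \eqref{mean} and dominated convergence,
$$\frac1L\sum_{n=1}^L\|g_n\|^2\to N,\qquad\frac1L\sum_{n=1}^L\langle Tg_n,g_n\rangle\to(N-1)\lambda\langle Tf,f\rangle.$$
Let $g_n^+$ be the orthogonal projection of $g_n$ onto $H^2$. We have $\|g_n\|\leqslant N$, and $\|g_n-g_n^+\|\to0$ by Lemma \ref{dist}. So both limits are unchanged when $g_n$ is replaced by $g_n^+$.

For large $L$ the quotient
$$\sum_{n=1}^L\langle C_\varphi g_n^+,g_n^+\rangle\Big/\sum_{n=1}^L\|g_n^+\|^2$$
is a convex combination of points of $W(C_\varphi)$, so it lies in $W(C_\varphi)$. Letting $L\to\infty$ and then $N\to\infty$, we get $\lambda\langle Tf,f\rangle\in\overline{W(C_\varphi)}$. Thus $\lambda W(T)\subset\overline{W(C_\varphi)}\subset\overline{W(T)}$ for every $\lambda\in\T$, and the theorem follows by convexity.
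\end{proof}

For an automorphism, the radius is determined by the values of $|\varphi'|$ along the orbits on the circle.

\begin{proposition}\label{radius}
Suppose $\varphi$ is an automorphism of infinite order. For $n\geqslant1$, let $R_n$ be the maximum of
$$\sum_{k=0}^{n-1}|\varphi'(\varphi_k(\zeta))|^{-1/2}x_kx_{k+1}$$
over all $\zeta\in\T$ and all unit vectors $(x_0,\dots,x_n)\in\mathbb{R}^{n+1}$. Then
$$R_n\leqslant R\leqslant R_n\sec\frac\pi{n+2}.$$
\end{proposition}

\begin{proof}
Write $\beta=|\varphi'|^{-1/2}$, so that $Tf=\beta Vf$. Let $\zeta\in\T$ be a point not fixed by $\varphi$, and let $x$ be a unit vector with nonnegative entries. If $I$ is a short arc around $\zeta$, then $I,\varphi(I),\dots,\varphi_n(I)$ are disjoint. Take a unit vector $g\geqslant0$ supported on $I$. Then $f=\sum_{k=0}^n x_kV^{-k}g$ is a unit vector, and
$$\langle Tf,f\rangle\geqslant\sum_{k=0}^{n-1}x_kx_{k+1}\int(\beta\circ\varphi_k)g^2\,dm.$$
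Shrink $I$ to $\zeta$. Since such points $\zeta$ are dense in $\T$, we obtain $R\geqslant R_n$.

For the other inequality, note that $|\langle Tf,f\rangle|\leqslant\langle T|f|,|f|\rangle$, so we need only consider unit vectors $f\geqslant0$. Put $f_k=V^kf$. As $V$ is unitary,
$$\langle Tf,f\rangle=\int(\beta\circ\varphi_k)f_kf_{k+1}\,dm$$
for every $k\geqslant0$. Let $x$ be the unit vector with $x_k$ proportional to $\sin\frac{(k+1)\pi}{n+2}$, for which $\sum_{k=0}^{n-1} x_kx_{k+1}=\cos\frac\pi{n+2}$. Multiply by $x_kx_{k+1}$, sum, and apply the definition of $R_n$ under the integral sign. This gives
$$\cos\frac\pi{n+2}\,\langle Tf,f\rangle\leqslant R_n\sum_{k=0}^nx_k^2\|f_k\|^2=R_n.\qedhere$$
\end{proof}

\subsection{The boundary circle}

It remains to show that no point of modulus $R$ is attained.

\begin{theorem}\label{openthm}
Let $\varphi$ be a nonconstant inner function of infinite order with $\varphi(0)\ne0$. Suppose that one of the following conditions holds:

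(i) $\varphi$ is an automorphism;

(ii) the hyperbolic distance between $\varphi_n(z)$ and $\varphi_n(w)$ tends to $0$ for all $z,w\in D$.

\noindent Then $W(C_\varphi)=\{w:|w|<R\}$.
\end{theorem}

If $\varphi$ fixes a point of $D$ and is not an automorphism, then its iterates converge to that point, so (ii) holds.

\begin{proof}
By Theorem \ref{disk}, equality \eqref{same} holds and $h\equiv R$. Since $T1=1$ we have $R\geqslant1$. If $R=1$, then $H_{2,0}\geqslant0$ and $\langle H_{2,0}1,1\rangle=0$. This gives $0=H_{2,0}1=1-P_{\varphi(0)}$, contrary to $\varphi(0)\ne0$. Hence $R>1$.

Elliptic automorphisms are now covered by Corollary \ref{ellopen}. In the other cases, assume that $W(C_\varphi)$ is not open, and take $f$ and $\theta$ from Lemma \ref{extremal}. Here $y=2R>2$.

\emph{Hyperbolic automorphisms.} Let $\delta<1$ and $1/\delta$ be the derivatives of $\varphi$ at its two fixed points. Since $\|T^n\|=\max_\T|\varphi_n'|^{-1/2}\geqslant\delta^{-n/2}$, the spectral radius of $T$ is at least $\delta^{-1/2}$. So $R\geqslant\delta^{-1/2}$.

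On $\T$ the function $|\varphi'|$ is a nonconstant Poisson kernel. So the set where $|\varphi'|<\delta$ is empty or an arc, and it contains neither fixed point. It therefore misses one of the two open arcs joining the fixed points. Call that arc $I$. Then $\varphi(I)=I$, and $|\varphi'|>\delta$ almost everywhere on $I$.

Multiplication by the indicator function $\chi_I$ commutes with $T$ and $T^*$, so $g=\chi_If$ satisfies $H_{y,\theta}g=0$. Also $g\ne0$, since a nonzero $H^2$ function is nonzero almost everywhere. By \eqref{polar},
$$R\|g\|^2=\Re\big(e^{-i\theta}\langle Tg,g\rangle\big)\leqslant\|Tg\|\,\|g\|<\delta^{-1/2}\|g\|^2,$$
a contradiction.

\emph{Parabolic automorphisms.} Let $\tau\in\T$ be the fixed point, and let $\kappa(t)=\tau(t-i)/(t+i)$ for $\Im t>0$. Then $\varphi(\kappa(t))=\kappa(t+c)$ for some real $c\ne0$. Put $g(t)=f(\kappa(t))/(t+i)$. The estimate $|f(z)|\leqslant(1-|z|^2)^{-1/2}$ gives $|g(t)|\leqslant(4\Im t)^{-1/2}$. So
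$$N_Y=\sup_{\Im t\geqslant Y}|g(t)|$$
is finite for every $Y>0$. For $\Im t>1$, equation \eqref{feq} reads
$$y\,g(t+c)=e^{-i\theta}\frac{t+2c+i}{t+c+i}\,g(t+2c)+e^{i\theta}b(t)\frac{t+i}{t+c+i}\,g(t),$$
where $b(t)$ is the value of $\varphi/(z\varphi')$ at $\kappa(t)$. Since $\varphi(\tau)=\tau$ and $\varphi'(\tau)=1$, we have $b(t)\to1$ as $|t|\to\infty$. Hence $yN_Y\leqslant(2+o(1))N_Y$ as $Y\to\infty$. Because $y>2$, this forces $N_Y=0$ for large $Y$. So $f=0$, a contradiction.

\emph{Condition (ii).} We have
$$R=\Re\big(e^{-i\theta}\langle Tf,f\rangle\big)\leqslant\langle T|f|,|f|\rangle\leqslant R,$$
so $e^{-i\theta}(f\circ\varphi)\overline f\geqslant0$ almost everywhere. The unimodular function $u=f/|f|$ thus satisfies $u\circ\varphi=e^{i\theta}u$. By \eqref{lowner}, its Poisson integral $U$ satisfies $U\circ\varphi=e^{i\theta}U$ in $D$. Bounded harmonic functions are Lipschitz for the hyperbolic metric, so
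$$|U(z)-U(w)|=|U(\varphi_n(z))-U(\varphi_n(w))|\to0$$
for all $z,w\in D$. Hence $u$ is constant. Then $\overline uf$ is an $H^2$ function with real boundary values, so $f$ is constant too. Now $H_{y,\theta}f=0$ says that $P_{\varphi(0)}$ is constant, contrary to $\varphi(0)\ne0$.
\end{proof}

Theorems \ref{finite} and \ref{openthm} together show that $W(C_\varphi)$ is open for every automorphism other than a rotation, and that it is then a disk exactly when the order is infinite. For inner functions of infinite order satisfying neither (i) nor (ii), Theorem \ref{disk} gives the closure, but our argument does not decide whether the boundary is attained. We leave this as a question.

\begin{open}
Is $W(C_\varphi)$ open for every nonconstant inner function $\varphi$ with $\varphi(0)\ne0$?
\end{open}

\end{document}
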